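\documentclass[aps,prb,twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{Activated scaling and the exact dilution exponent at the quantum multicritical point of the random transverse-field Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In a diluted quantum magnet, the percolation transition and the generic quantum transition meet at a quantum multicritical point (QMCP). For the random transverse-field Ising model, the known properties of this point come from simulations. Here, we treat it analytically. Within the strong disorder renormalization group, we prove that the logarithm of the inverse gap of a spanning sample is, with high probability and up to logarithmic factors, at least the square root of the electrical resistance of the diluted lattice. This holds however weak the initial disorder is. It leads to the bounds $d_R/2\le\psi\le d_{\min}$ on the tunneling exponent, where $d_R$ and $d_{\min}$ are the resistance and shortest-path exponents of percolation. On the square lattice, we prove that the renormalized gap at the QMCP is stretched exponentially small, without any scaling assumption. Independently of renormalization, we show that the dilution exponent $\nu_p$ equals the correlation length exponent of percolation. In two dimensions, the exact value $4/3$ replaces the accepted estimate $1.168(10)$, and the crossover exponent changes from $0.845(11)$ to $0.965(5)$.
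\end{abstract}

\maketitle

\section{Introduction}

Quenched disorder can change a quantum phase transition qualitatively\cite{im}. At an infinite disorder fixed point (IDFP), the gap $\epsilon$ of a sample of size $L$ does not follow a power law $L^{-z}$. It obeys the activated form $\ln(1/\epsilon)\sim L^\psi$, and the distribution of $\ln\epsilon$ broadens without limit. The standard example is the random transverse-field Ising model (RTIM),
\be
{\cal H}=-\sum_{\langle ij\rangle}J_{ij}\sigma_i^x\sigma_j^x-\sum_i h_i\sigma_i^z\;.
\label{H}
\ee
We consider it on a hypercubic lattice in $d\ge2$ dimensions, with each bond present with probability $p$. The couplings and the fields $h_i=e^\theta u_i$ are independent, and $\theta$ is the quantum control parameter. We assume that $J$ and $u$ are positive and bounded, that their logarithms have finite moments of all orders, and that $\ln J$ has a bounded density. This includes uniform couplings with either uniform or constant fields, as well as arbitrarily narrow distributions.

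In one dimension, Fisher solved the strong disorder renormalization group (SDRG) flow and found $\psi=1/2$\cite{fisher}. In higher dimensions, the generic transition at $p>p_c$ has been studied numerically\cite{motrunich,ki}. The critical field stays positive as $p$ decreases to the percolation threshold $p_c$\cite{harris}. Below that limiting field, the transition is controlled by percolation\cite{ss}. The two critical lines meet at a quantum multicritical point (QMCP).

Kov\'acs\cite{kovacs} studied the QMCP by numerical SDRG, found activated scaling, and estimated its exponents in two and three dimensions. Large-scale simulations of the diluted contact process\cite{luzzatto}, following earlier work\cite{dahmen}, support several of these values. They do not measure the exponent $\nu_p$ for varying the dilution, for which $1.168(10)$ remains the quoted two-dimensional value. A quantum Monte Carlo study\cite{kramer} obtained somewhat different exponents and left the infinite disorder character of the QMCP open. We are not aware of an analytical determination of any of its exponents, or of any bound on its $\psi$.

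Here, we obtain three results.

(i) In the SDRG, the log gap of a spanning sample is at least of order $\sqrt R/(\ln L)^d$ with high probability, where $R$ is the resistance of the diluted lattice, see Eq.~(\ref{gap}). With the usual scaling forms, we find $d_R/2\le\psi\le d_{\min}$.

(ii) On the square lattice, the SDRG gap at the QMCP is stretched exponentially small in the size, see Eq.~(\ref{activated}). This needs no scaling assumption and no numerical input.

(iii) The exponent $\nu_p$ equals the percolation exponent $\nu$, see Eq.~(\ref{nup}). This applies to the Hamiltonian itself as well as to the SDRG, and it excludes the value $1.168(10)$.

In Sec.~\ref{sec:sdrg} we recast the SDRG as a growth process. The three results are derived in Sec.~\ref{sec:calc} and compared with the simulations in Sec.~\ref{sec:disc}.

\section{SDRG procedure}
\label{sec:sdrg}

The SDRG\cite{mdh,fisher} lowers the energy scale $\Omega$ by removing the largest term. A coupling $J_{ij}$ is removed by joining two clusters into one, with field $h_ih_j/J_{ij}$. A field $h_i$ is removed together with its cluster, leaving couplings $J_{ji}J_{ik}/h_i$ between the neighbors. Of two parallel couplings, only the larger is kept. Throughout, SDRG means this maximum-rule algorithm, which is the one used in Ref.~[\onlinecite{kovacs}]. Its gap $\epsilon$ is the field of the last cluster.

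Let $\Omega_0$ be an upper bound on all bare terms, and define
\be
\zeta_e=\ln\frac{\Omega_0}{J_e}\;,\quad
\beta_i=\ln\frac{\Omega_0}{h_i}\;,\quad
\gamma=\ln\frac{\Omega_0}{\epsilon}\;,
\ee
with $\zeta_e=\infty$ on missing bonds. We regard $t=\ln(\Omega_0/\Omega)$ as a time, and write $T_i$ for the time at which the cluster of site $i$ is removed. Thus $\gamma=\max_iT_i$.

\subsection{Growth Process}

Partition the sites of a finite graph into \emph{domains}, initially single sites. Each domain $K$ has a \emph{reserve} $f(K)$, initially $\beta_i$. The domain is \emph{active} while $f>0$, and $f$ then decreases at unit rate. Let $A_i(t)$ be the time that site $i$ has spent in active domains. A bond $e=uv$ between different domains has \emph{slack}
\be
r_e=\zeta_e-\tfrac12(A_u+A_v)\;.
\ee
When its slack reaches zero, the two domains merge and their reserves add. Bonds inside a domain are assigned zero slack. This is the moat-growing procedure of Goemans and Williamson\cite{gw}. A related shortest-path description underlies the fast SDRG algorithm of Kov\'acs and Igl\'oi\cite{ki}.

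The process reproduces the SDRG. To see this, write the renormalized log fields as $t+f$ and the renormalized log couplings as $t+\rho$. Between decimations, every $f$ and $\rho$ decreases at unit rate. A bond decimation occurs at $\rho=0$ and adds two reserves. A field decimation occurs at $f=0$ and adds the adjacent $\rho$ in series, keeping the minimum in parallel.

We claim that the surviving clusters correspond to the active domains, with equal reserves, and that their shortest-path distances in $\rho$ equal those in slack. This is true at $t=0$. A field decimation changes neither distance among the survivors, and a bond decimation identifies two points at distance zero.

During an interval $\tau$ between decimations, each active domain absorbs the ball of slack radius $\tau/2$ around it. The new distance between two active domains is therefore the minimum of $\sum_a(\ell_a-\tau)$ over chains of active domains joining them, where the $\ell_a$ are the old distances between consecutive members. Lowering every $\rho$ by $\tau$ gives the same formula: $\ell_a$ is at most the direct $\rho$, and it is a sum of one or more $\rho$. In both descriptions, the next merger occurs when $\tau$ reaches the smallest distance. This proves the claim. A tie between a field and a coupling has probability zero.

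The spin cluster of an active domain consists of those sites that have never been inactive. We will repeatedly use \emph{autonomy}: a union of domains at time $t$ has evolved up to that time exactly as it would in isolation.

\subsection{Monotonicity}

Compare a sample with a primed one having $\zeta'_e\le\zeta_e$ and $\beta'_i\ge\beta_i$. At all times, each domain lies inside a primed domain, and
\be
A'_i\ge A_i\;,\qquad f'(K')\ge\sum_{K\subset K'}f(K)\;.
\label{mono}
\ee
These three statements preserve one another. The second inequality makes $K'$ active whenever some $K\subset K'$ is, which maintains the first. The first ensures that the ends of a bond are joined no later in the primed process. Mergers preserve the second inequality because reserves add. Between mergers, its left side decreases at rate at most one, while its right side decreases at rate at least one unless it is zero.

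Hence adding bonds, strengthening couplings or weakening fields enlarges the domains, increases every $T_i$, and lowers every slack.

For a path $\pi$, let $Y(\pi)$ be the time integral of the number of active domains that meet $\pi$. This quantity is also monotone:
\be
Y'(\pi)\ge Y(\pi)\;.
\label{Y}
\ee
Indeed, let $Z(t)$ be the union of the domains meeting $\pi$. Let $I(t)$ be the total reserve that has entered $Z$, including its initial reserve. Since all reserve is eventually consumed, $Y=I(\infty)$. We show that
\be
I'(t)\ge I(t)+\sum_{K\subset Z'\setminus Z}f(K)\;.
\ee
This holds initially. When an unprimed domain joins $Z$, it already lies in $Z'$, so its reserve moves from the sum into $I$. When $K'$ joins $Z'$, the left side gains $f'(K')$, and by Eq.~(\ref{mono}) the right side gains no more. Between these events the left side is constant and the right side cannot increase. Equation~(\ref{Y}) follows.

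\subsection{Path Formula}

From now on, $A_i$ and $r_e$ without a time argument denote final values. Let $D(x,y)$ be the least total slack of a path from $x$ to $y$, and let $\zeta(\pi)=\sum_{e\in\pi}\zeta_e$. Then
\be
\begin{aligned}
X(x,y)&\equiv\max_\pi\,[\,Y(\pi)-\zeta(\pi)\,]\\
&=\tfrac12(A_x+A_y)-D(x,y)\;,
\end{aligned}
\label{path}
\ee
where the maximum is over self-avoiding paths from $x$ to $y$.

To prove this, let $n_e(t)$ count the active domains that have $e$ on their boundary. Then $\zeta_e\ge r_e+\frac12\int n_e\,dt$. Equality holds for the bonds that caused mergers, and for bonds between different final domains. A domain $K$ that meets $\pi$ has at least $2-1_{x\in K}-1_{y\in K}$ bonds of $\pi$ on its boundary, with equality if it meets $\pi$ in one segment. Summing over $\pi$ gives
\be
\zeta(\pi)\ge\sum_{e\in\pi}r_e+Y(\pi)-\tfrac12(A_x+A_y)\;.
\ee
The merger bonds form a spanning tree of each domain at each time. A path of least slack can therefore be chosen to visit each final domain at most once, along merger bonds. For that path equality holds, which proves Eq.~(\ref{path}).

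For two sets of sites $U$ and $V$, let $X$ be the maximum of $X(x,y)$ over $x\in U$ and $y\in V$. The second line of Eq.~(\ref{path}) gives the following.

(a) Always $X\le\gamma$, with equality if the last spin cluster meets both sets.

(b) If some domain meets both sets, then $X\ge0$.

\noindent The first line, together with Eq.~(\ref{Y}), gives the response to the couplings.

(c) If each $\zeta_e$ is lowered by $\delta_e\ge0$, then $X$ increases by at least $\min_\pi\sum_{e\in\pi}\delta_e$, the minimum being over paths from $U$ to $V$.

\section{Calculation of multicritical parameters}
\label{sec:calc}

\subsection{Locating the Multicritical Point}

We use two descriptions of the QMCP. They are expected to agree, but our arguments do not require this.

The first is the doubling procedure\cite{ki,kovacs}. A periodic sample $s$ of size $L$ is repeated twice along the first axis. We call a spin cluster that contains a site and its replica a \emph{correlation cluster}. It can exist only if $s$ \emph{wraps}, meaning that it has a closed path winding an odd number of times along that axis. By monotonicity, a wrapping sample has a correlation cluster below some threshold $\theta(s)$ and none above it.

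At $p_c$, we call a sequence of values of $\theta$ multicritical if the following two fractions stay above some $q>0$ as $L\to\infty$: the fraction $P_q$ of samples with a correlation cluster, and the fraction that wrap without one. The medians of $\theta(s)$ have this property, since the wrapping probability at $p_c$ stays positive. At the extrapolated $\theta_c$, Ref.~[\onlinecite{kovacs}] finds $P_q=0.186(2)$ in two dimensions and $0.124(6)$ in three.

The second description is thermodynamic. By monotonicity, $T_0$ has a limit as a box around the origin grows. The magnetization is $m=\Prob(T_0=\infty)$, and the endpoint of the generic phase boundary is
\be
\theta_M=\lim_{p\downarrow p_c}\theta_c(p)\;,\qquad\theta_c(p)=\sup\{\theta:m>0\}\;.
\ee
To study this point we need a finite-size criterion.

Let $\Lambda_L(x)$ be the cube of radius $L$ about $x$, with distances measured in the maximum norm. Renormalize $\Lambda_{2L}(x)$ in isolation. Call $x$ \emph{$(L,\mu)$-good} if every path from $x$ to distance $L$ then has total slack at least $\mu L$, and \emph{bad} otherwise. Set $\alpha=(d+1)^2+3$ and $\kappa=2\alpha d+2$.

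\emph{Criterion.} There is an $L_*$, depending only on $d$ and on bounds for the moments of $\beta$, with the following property. If, for some $L_0\ge L_*$, a site is $(L_0,1/L_0)$-bad with probability at most $L_0^{-\kappa}$, then $m=0$.

The proof is a multiscale analysis of the type used for random ferromagnets\cite{klein}. It has three steps.

\emph{Step 1: good regions.} Renormalize in isolation a finite set $W$ of $(L,\mu)$-good sites. All its domains have diameter less than $L$. Otherwise, as in bootstrap percolation\cite{al}, consider the first domain that reaches diameter $L$. Its diameter is below $2L$, so it lies in $\Lambda_{2L}(x)$, where $x$ is one end of a diameter. Autonomy and monotonicity give a path of zero slack from $x$ to distance $L$ in that cube, a contradiction.

Next follow a path in $W$ from a site $x$ until it first reaches distance $L$. All domains meeting this segment lie in $\Lambda_{2L}(x)$. By autonomy and monotonicity, its slack is at least $\mu L$. Cutting a path into such segments, we obtain
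\be
D^W(x,y)\ge\mu\,(|x-y|-L)\;.
\label{good}
\ee

\emph{Step 2: a few bad regions.} Put $L'=L^\alpha$ and $n=2\alpha-1$, and let $\mu\ge1/(2L)$. Suppose that $\beta_i\le L$ throughout $\Lambda=\Lambda_{2L'}(0)$, and that the set $B$ of $(L,\mu)$-bad sites of $\Lambda$ is covered by $n$ cubes of radius $4L$. We show that the origin is $(L',\mu(1-1/L))$-good for large $L$.

Let $W=\Lambda\setminus B$, and let $Z(t)$ be the union of the domains of $\Lambda$ that meet $B$. Outside $Z(t)$, the process is dominated by the isolated process on $W$. Domains there have at most $L^d$ sites, so they are inactive after time $t_1=L^{d+1}$.

Let $b(y)$ be the $D^W$ distance from $y\in W$ to the neighbors of $B$. The time $t_y$ at which $y$ joins $Z$ obeys $t_y\ge2b(y)$. To see this inductively, suppose that a domain joins at time $t$ through a bond $uv$, with $u\in Z$. The function $b$ is constant on that domain. If $u\in B$, it vanishes there. Otherwise
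\be
A_u(t)\le A_u^W+t-t_u\;,\qquad A_v(t)\le A_v^W\;.
\ee
The merger condition then gives $t\ge t_u+2r^W_{uv}\ge2b(v)$.

By Eq.~(\ref{good}), $Z(t)$ thus lies within distance $Lt+L+1$ of $B$. The initial reserves of the sites in $Z(t_1)$ sum to $O(L^{(d+1)^2})$, and no reserve enters afterwards. All activity therefore stops by a time of this order. The final $Z$ is covered by $n$ cubes of radius $O(L^{\alpha-2})$.

Take a path from the origin to distance $L'$. Whenever it enters one of these cubes, discard its part up to the last exit from that cube. At most $n+1$ pieces remain, and their end-to-end distances sum to at least $L'-O(L^{\alpha-2})$. Their slacks are at least those in $W$. Equation~(\ref{good}) gives a total slack of at least $\mu L'(1-1/L)$, as required.

\emph{Step 3: iteration.} Put $L_{k+1}=L_k^\alpha$, $\mu_0=1/L_0$ and $\mu_{k+1}=\mu_k(1-1/L_k)$, so that $\mu_k\ge1/(2L_0)$. Let $q_k$ be the probability that a site is $(L_k,\mu_k)$-bad. If the covering in Step 2 is impossible, there are $2\alpha$ bad sites more than $4L_k$ apart, and these events are independent. Hence
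\be
q_{k+1}\le\big[(5L_{k+1})^dq_k\big]^{2\alpha}+(5L_{k+1})^d\,\Prob(\beta>L_k)\;.
\ee
For large $L_0$, this propagates the bound $q_k\le L_k^{-\kappa}$.

Since $\sum_kL_{k+1}^dq_k<\infty$, almost surely all sites of $\Lambda_{2L_{k+1}}(0)$ are good at level $k$, for every large $k$. By Step 1, the domain of the origin in that cube lies inside $\Lambda_{L_k}(0)$. By autonomy and monotonicity, it equals the domain of the origin in $\Lambda_{2L_k}(0)$. It therefore stabilizes to a finite set, and $T_0<\infty$. This proves the criterion.

The criterion holds at large $\theta$, because all fields in a fixed cube then exceed $eJ_{\max}$ with probability close to one, making every slack at least one. Conversely, for $p>p_c$ the lattice contains an infinite path. This path alone is ordered when $\overline{\ln h}<\overline{\ln J}$\cite{fisher,harris}. Hence $\theta_M$ is finite.

The probability of being bad is continuous in $p$. It is also continuous in $\theta$: slacks are unchanged by a common rescaling of all fields and couplings, and $\ln J$ has a density. If this probability were below $L^{-\kappa}$ at $(p_c,\theta_M)$, the criterion would hold at $(p_c+\delta,\theta_M-\delta)$ for some $\delta>0$. That contradicts the definition of $\theta_M$. Take $U=\{0\}$ and $V=\{y:|y|=L\}$ in the cube $\Lambda_{2L}(0)$. A bad origin implies $X>-1$ by Eq.~(\ref{path}). Thus, at $(p_c,\theta_M)$,
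\be
\Prob(X>-1)\ge L^{-\kappa}\qquad\text{for all }L\ge L_*\;.
\label{crit}
\ee

\subsection{Dynamic Scaling}

Consider a box or torus with at most $(5L)^d$ sites, and two sets $U$ and $V$ at distance at least $L/3$. Fix the fields and the set of present bonds, so that only the couplings are random. Let $R<\infty$ be the resistance between $U$ and $V$ when each present bond is a unit resistor. We prove that for every $k$ there is a $c>0$ such that, for large $L$ and every interval $I$,
\be
\Prob(X\in I)\le\frac{|I|}{S}+L^{-k}\;,\qquad S=\frac{c\sqrt R}{(\ln L)^d}\;.
\label{anti}
\ee
The constant depends only on $k$, $d$ and the bound on the density of $\zeta$. We use a small collective shift of the couplings, a method known from fluctuation bounds in disordered systems and first-passage percolation\cite{wa,fpp}. Property (c) is what makes it applicable to the SDRG.

Write $\zeta_e=F(g_e)$, with independent standard Gaussian variables $g_e$ and an increasing function $F$. Call a bond \emph{stiff} if $|g_e|>M$, where $M$ is chosen so that this has probability at most $e^{-1}/(2d)$. Since the density of $\zeta$ is bounded, there is a $c_1>0$ such that
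\be
F(g)-F(g-\lambda)\ge c_1\lambda\quad\text{for }|g|\le M,\ 0\le\lambda\le1\;.
\label{F}
\ee
Let $n_0=\lceil(k+2d)\ln L\rceil$, and let $\cal G$ be the event that no self-avoiding path consists of $n_0$ stiff bonds. Counting paths gives $\Prob({\cal G}^c)\le(5L)^de^{-n_0}\le L^{-k}$.

Apply a unit voltage between $U$ and $V$, and let $v_e$ be the absolute voltage drop on $e$. Then $\sum_ev_e^2=1/R$, and $\sum_{e\in\pi}v_e\ge1$ on every path from $U$ to $V$. Define $\eta_e$ as the sum of $v_{e'}$ over the bonds within distance $n_0$ of $e$. The Cauchy--Schwarz inequality gives $\|\eta\|\le Cn_0^d/\sqrt R$.

On $\cal G$, every bond of a path from $U$ to $V$ is within $n_0$ steps of a non-stiff bond of that path. The sum of $\eta_e$ over its non-stiff bonds is thus at least one. With $\hat\eta=\eta/\|\eta\|$, property (c) and Eq.~(\ref{F}) yield
\be
X(g-\lambda\hat\eta)\ge X(g)+\lambda S\quad\text{for }g\in{\cal G},\ 0\le\lambda\le1\;.
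\label{shift}
\ee

Now condition on the components of $g$ perpendicular to $\hat\eta$. Along the remaining line, $X$ is monotone. If $|I|<S$, Eq.~(\ref{shift}) shows that the points of $\cal G$ with $X\in I$ form a set of diameter at most $|I|/S$. Its Gaussian measure is at most $|I|/S$. For $|I|\ge S$ there is nothing to prove, so Eq.~(\ref{anti}) follows.

\emph{Lower bound on $\psi$.} On the torus, choose for $U$ and $V$ the planes $x_1=0$ and $x_1=\lfloor L/2\rfloor$. The process on the doubled sample consists of two copies of the process on the torus until some domain merges with its own translate. If there is a correlation cluster, such a merger must occur. The corresponding domain on the torus then contains every value of $x_1$, and so meets both planes.

Let $\cal C$ be the event that a correlation cluster exists. On $\cal C$, properties (a) and (b) give $0\le X\le\gamma$. Hence, for every $\theta$ and every $\gamma_0>0$,
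\be
\Prob({\cal C},\ \gamma\le\gamma_0)\le\frac{\gamma_0(\ln L)^d}{c\sqrt R}+L^{-k}\;.
\label{gap}
\ee
Moreover, $\gamma=X$ whenever the last spin cluster meets both planes. By Eq.~(\ref{anti}), the log gaps of these samples cannot concentrate in any interval much shorter than $S$. This is the unlimited broadening that characterizes an IDFP.

At $p_c$, the resistance of a spanning sample scales as $R\sim L^{d_R}$. Equation~(\ref{gap}) then shows that a fraction $P_q-o(1)$ of all samples has $\gamma\ge L^{d_R/2-\delta}$, for every $\delta>0$. At the QMCP this fraction stays positive, so $\psi\ge d_R/2$.

\emph{Upper bound on $\psi$.} In a wrapping sample without a correlation cluster, let a path $\pi$ of the doubled sample join a site $i$ to its replica. The two sites have the same $T_i$. As long as their domains are distinct and active, they reduce the slack of $\pi$ at a total rate of at least one. If $T_i>\zeta(\pi)$, they would merge while both spins survive, forming a correlation cluster. Therefore $T_i\le\zeta(\pi)$.

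Shortest paths in the wrapping cluster have length $L^{d_{\min}+o(1)}$, and $\max_e\zeta_e=L^{o(1)}$ over the present bonds. In a positive fraction of multicritical samples, the log gap of the doubled wrapping cluster is thus at most $L^{d_{\min}+o(1)}$. In the usual scaling form, this log gap and $\gamma$ are both of order $L^\psi$. We conclude that
\be
d_R/2\le\psi\le d_{\min}\;.
\label{psi}
\ee
For a chain, $R\sim L$, and the lower bound coincides with Fisher's exact value.

\emph{The square lattice without scaling assumptions.} At $p_c=1/2$, the probability of a path from a given site to distance $\ell$ is at most $\ell^{-b}$ for large $\ell$, with some $0<b<1$. This follows from the Russo--Seymour--Welsh (RSW) estimates\cite{grimmett}.

Divide the sites into $O(L)$ classes of $O(L)$ sites each, with mutual distances above $2\sqrt L+2$. Within a class, the events of having a path to distance $\sqrt L$ are independent. By the Chernoff bound, only $O(L^{2-b/2})$ sites have such a path, except with a probability smaller than any power of $1/L$.

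These sites include all percolation clusters that connect $U$ to $V$. Use the trial voltage $\min\{1,3\,{\rm dist}(x,U)/L\}$ on those clusters, and a suitable constant on each other cluster. Dirichlet's principle gives $1/R=O(L^{-b/2})$. With $a=b/3$, therefore,
\be
R\ge L^a\;,
\label{R}
\ee
except with a probability smaller than any power of $1/L$. Together with Eq.~(\ref{gap}), this proves activated scaling for a positive fraction of samples at the medians of $\theta(s)$.

At the thermodynamic point $\theta_M$, we start from Eq.~(\ref{crit}) and choose $k>\kappa$. The events $X>-1$, $\cal G$ and $R\ge L^a$ then occur together with probability at least $L^{-\kappa}/2$. For any set $E$ of Gaussian vectors, the Cauchy--Schwarz inequality gives
\be
\Prob(E-\hat\eta)\ge\Prob(E)^2/e\;.
\ee
We apply this at fixed bonds and fields, use Eq.~(\ref{shift}) with $\lambda=1$, and average with Jensen's inequality. Since $\gamma\ge X$ and $S-1\ge L^{a/3}$ for large $L$, the isolated cube $\Lambda_{2L}$ satisfies
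\be
\Prob\big(\gamma\ge L^{a/3}\big)\ge L^{-2\kappa}/(4e)\;.
\label{rare}
\ee
An $N\times N$ sample contains of order $L^{2\kappa+2}$ disjoint cubes of this kind when $L=\lfloor N^{1/(\kappa+2)}\rfloor$. They are independent, and by monotonicity each bounds the log gap of the whole sample from below. Hence there is a $\psi_0>0$ such that, at $(p_c,\theta_M)$,
\be
\lim_{N\to\infty}\Prob\big(\epsilon\le\Omega_0\,e^{-N^{\psi_0}}\big)=1\;.
\label{activated}
\ee
In particular, $z=\infty$. Equation~(\ref{rare}) and a union bound over the cube also give $\Prob(T_0>t)\ge t^{-C}$ for large $t$ and some $C$. The density of surviving spins thus decays no faster than a power of $\ln(1/\Omega)$. The same proof applies in three dimensions if Eq.~(\ref{R}) holds there with the same tail bound.

\subsection{Crossover Exponent}

To vary the dilution in a fixed sample, give each bond an independent uniform mark in $[0,1]$, and keep it when its mark is below $p$. At fixed $\theta$, let $p(s)$ be the smallest $p$ at which a correlation cluster appears. Let $p_0(s)$ be the smallest $p$ at which the sample wraps. Spins in different percolation clusters are uncorrelated, so
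\be
p(s)\ge p_0(s)\;.
\label{dom}
\ee
This does not depend on the SDRG. It holds equally if $p(s)$ is defined by a positive threshold on the exact ground-state correlation between a spin and its replica.

The wrapping transition takes place in a window $w_L\sim L^{-1/\nu}$. We use two of its properties:
\begin{align}
&\Prob(p_0>p_c+c\,w_L)\ge c\quad\text{for some }c>0\;,\label{w1}\\
&\lim_{x\to\infty}\limsup_{L\to\infty}\Prob(p_0<p_c-x\,w_L)=0\;.\label{w2}
\end{align}
In two dimensions these follow from Kesten's near-critical theory\cite{kesten}, where $w_L$ is the deviation at which the characteristic length equals $L$. Inside the window, the RSW estimates provide a blocking dual circuit with positive probability. Below it, connections decay exponentially on the characteristic length. In three dimensions, Eqs.~(\ref{w1}) and (\ref{w2}) are part of standard finite-size scaling\cite{stauffer}.

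Equations~(\ref{dom}) and (\ref{w1}) imply, for every $\theta$,
\be
\Prob\big(p(s)-p_c>c\,w_L\big)\ge c\;.
\label{low}
\ee
The squared shift of the mean and the variance of $p(s)$ therefore add up to at least $c^3w_L^2$. They cannot both vanish faster than $w_L^2$. In two dimensions $\nu=4/3$\cite{stauffer,sw}, so a common decay of the shift and the width as $L^{-1/1.168}\approx L^{-0.856}$ is impossible.

At the QMCP there is a matching bound. A fraction at least $q$ of the samples has $p(s)\le p_c$. By Eqs.~(\ref{dom}) and (\ref{w2}), at most $q/2$ have $p(s)<p_c-xw_L$, for a sufficiently large fixed $x$ and all large $L$. Thus
\be
\Prob\big(|p(s)-p_c|\le x\,w_L\big)\ge q/2\;.
\label{up}
\ee

The exponent $\nu_p$ is defined by the usual requirement that $L^{1/\nu_p}|p(s)-p_c|$ have a limiting distribution with no weight at zero or infinity. If $\nu_p<\nu$, Eq.~(\ref{low}) puts weight $c$ at infinity. If $\nu_p>\nu$, Eq.~(\ref{up}) puts weight $q/2$ at zero. Whenever the exponent exists, it is therefore given by
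\be
\nu_p=\nu\;.
\label{nup}
\ee
The crossover exponent of Ref.~[\onlinecite{kovacs}] becomes $\phi=\nu/\nu_\theta$, where $\nu_\theta$ is the correlation length exponent for varying $\theta$ at $p_c$.

\section{Discussion}
\label{sec:disc}

Table~\ref{table} compares our results with the simulations. We have used $d_R=0.9826(8)$\cite{grassberger} and $d_{\min}=1.13077(2)$\cite{zhou} in two dimensions. In three dimensions, $d_R=1.283(3)$\cite{kozlov}, $d_{\min}=1.3756(6)$\cite{zhou} and $\nu=0.8762(12)$\cite{xu}. For site percolation on the triangular lattice, the existence of $d_R$ and $d_{\min}$\cite{dmmy} and the value $\nu=4/3$\cite{sw} have been proved. We adopt the usual universality of these exponents.

\begin{table}[ht]
\caption{\textbf{Multicritical exponents.} CP denotes the contact process. Our values of $\phi$ combine Eq.~(\ref{nup}) with $\nu_\theta=1.382(7)$ and $1.123(10)$ from Ref.~[\onlinecite{kovacs}].}
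\label{table}
\begin{tabular}{cc|c|c|c}
 & & SDRG [\onlinecite{kovacs}] & CP [\onlinecite{luzzatto}] & this work\\ \hline
2D & $\psi$ & $0.708(20)$ & $0.698(8)$ & $0.49\le\psi\le1.14$\\
 & $\nu_p$ & $1.168(10)$ & $-$ & $4/3$\\
 & $\phi$ & $0.845(11)$ & $-$ & $0.965(5)$\\ \hline
3D & $\psi$ & $0.93(2)$ & $0.86(4)$ & $0.64\le\psi\le1.38$\\
 & $\nu_p$ & $0.86(1)$ & $-$ & $0.8762(12)$\\
 & $\phi$ & $0.76(2)$ & $-$ & $0.780(7)$\\ \hline
\end{tabular}
\end{table}

The measured values of $\psi$ lie within our bounds. The bounds hold for every disorder distribution in our class, so the SDRG has no weak-disorder regime with a finite multicritical $z$. The upper bounds separate the QMCP from the percolation transition, where $\psi$ is $91/48$ in two dimensions and about $2.523$ in three\cite{ss,xu}. In three dimensions, the lower bound also separates it from the generic estimate $\psi=0.46(2)$\cite{ki}.

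Equation~(\ref{nup}) explains the agreement between $\nu_p$ and $\nu$ that was noticed in three dimensions\cite{kovacs}. In two dimensions it corrects the numerical value by about sixteen quoted standard errors. A possible reason for the discrepancy, which we have not proved, is that $1/\nu=0.75$ and $1/\nu_\theta\approx0.72$ are nearly equal. Mixing of the two scaling fields would then give corrections that decay as roughly $L^{-0.03}$, which an extrapolation in $1/L$ would miss. The corresponding difference in three dimensions is about $0.25$.

Our results on the gap are theorems about the SDRG. They establish the broadening on which the method relies, but they do not bound its error relative to the Hamiltonian in Eq.~(\ref{H}). The argument for $\nu_p$ is free of this limitation and applies to the diluted contact process as well. Exact values of $\psi$, $\nu_\theta$ and the magnetic fractal dimension remain open.

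\end{document}
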